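\documentclass[amsmath,amssymb,aps,onecolumn]{revtex4}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\concl}[1]{\medskip\textbf{\emph{Conclusion #1.}}}

\begin{document}
\title{The optimal fidelity threshold for graph states in networks of four or more nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A network of independent two-partite sources cannot prepare every state without communication. We bound how closely it can approach a pure target, allowing sources of any dimension, arbitrary local channels and shared randomness. For every connected graph state of four or more qubits, the fidelity is at most $1/2$. This replaces the known bound $0.618$ by the optimal constant and leaves the three-qubit GHZ state as the only multipartite exception. For connected graph states of prime dimension $d$ on at least three nodes we obtain the asymptotically optimal bound $d^{-1/2}$. In four-node networks we find the exact fidelity for a continuous family containing the cluster state, and bounds for arbitrary pure states. The latter imply exponentially small fidelity with random states. We also treat GHZ states in the four-node network with three-partite sources.
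\end{abstract}

\maketitle

\section{Introduction}

In a quantum network, independent sources send particles to distant nodes, and each node processes what it receives. If the nodes do not communicate, the network structure restricts the states that can be prepared \cite{Kraft,Navascues,Luo}. Liang, Yan and Gao \cite{Liang} studied three structures with four nodes: a square, a tetrahedron with a source on each edge, and a tetrahedron with a source on each face. They concluded that none of them produces a genuinely entangled four-qubit state. Their argument counts ranks, so it concerns local unitaries and exact preparation.

For general channels and approximate preparation, one asks for the largest fidelity with a given target. Hansenne \emph{et al.} \cite{Hansenne} found the bound $0.7377$ for the ring cluster state in the square. Bounds for all graph states followed in Refs.~\cite{Makuta,Wang}. The best result for qubits that we know is due to Neumann \emph{et al.} \cite{Neumann}: with two-partite sources, every connected graph state on at least three nodes has fidelity below $0.618$. They also bounded the fidelity of the $d$-level Greenberger--Horne--Zeilinger (GHZ) state by $d^{-1/2}$ for three nodes and by $1/d$ for more. For general graph states of prime dimension, the bounds of Zhou \emph{et al.} \cite{Zhou} stay above $2/3$. Both works give protocols reaching $0.548$ for the three-qubit GHZ state.

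Our main result, Conclusion 3-1, is that \emph{no network of two-partite sources prepares a connected graph state of $n\geq4$ qubits with fidelity above $1/2$}. The constant is optimal for every $n\geq 4$, and the statement fails for $n=3$. The proof starts from a bound on a Schatten 4-norm attached to each node. Unlike an inequality for outcome probabilities, this bound lets us use the phases of the target state.

Section II develops the method and applies it to the square. Section III deals with the two tetrahedral networks. Section IV proves the main result, together with bounds for qudit graph states, large cluster states and random states. Section V is a summary. Two proofs are placed in the appendices.

\section{Four nodes on a square}

The square network has nodes $A,B,C,D$ and sources on $AB$, $BC$, $CD$, $DA$. Since the same tools are needed later, we set them up for any graph with node set $V$ and one source $\rho_e$ on each edge. The preparable states are the mixtures of states
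\begin{equation}\label{model}
\rho=\Big(\bigotimes_{v}\Lambda_v\Big)\Big(\bigotimes_e\rho_e\Big),
\end{equation}
where $\Lambda_v$ is a channel acting on all particles received by $v$. For a finite-dimensional pure target $\phi=\ket\phi\bra\phi$ the fidelity is $F=\bra\phi\rho\ket\phi$. Its supremum is denoted by $\F_\square(\phi)$ for the square and by $\F(\phi)$ for the complete graph. Thus $\F$ bounds every network of two-partite sources.

By linearity, mixtures can be ignored. The sources can be taken pure, because a node may discard a purifying system. They can also be taken finite-dimensional, by truncation, because none of our bounds depends on their dimension. For $S\subset V$ we write $\bar S$ for the complement, $\phi_S$ for the reduced state, and $\lambda_S=\lambda_{\bar S}$ for its largest eigenvalue. The rank of $\phi_v$ is $d_v$. Operator spaces carry the Hilbert--Schmidt inner product. For a linear map between Hilbert spaces, $\|\cdot\|_p$ is the Schatten $p$-norm.

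We first write $\rho$ as a tensor network, as is done in proofs of the quantum Finner inequality \cite{Renou,Batle}. A source $\ket\psi=\sum_i\sqrt{s_i}\ket{ii}$ satisfies
\begin{equation}\label{pair}
\bra\psi M\otimes N\ket\psi=\sum_{i,j}\big[(s_is_j)^{1/4}M_{ij}\big]\big[(s_is_j)^{1/4}N_{ij}\big].
\end{equation}
Let $K_e$ be the matrix space on edge $e$, with the pair $(i,j)$ regarded as a single index. Let $L_v$ be the space of operators on the output of $v$, and let $\tau_v$ be the state received by $v$. Define
\begin{equation}
T_v:L_v\to\bigotimes_{e\ni v}K_e,\qquad T_v(O)=\tau_v^{1/4}\Lambda_v^\dagger(O)\tau_v^{1/4}.
\end{equation}
Given any linear maps $X_v$ between these spaces, let $X_S$ be the map on $L_S=\bigotimes_{v\in S}L_v$ obtained from $\bigotimes_{v\in S}X_v$ by contracting the indices of all edges inside $S$. By Eq.~(\ref{pair}), $T_V(O)=\tr(\rho O)$, so $F=T_V(\phi)$. We will often use a consequence of the Cauchy--Schwarz inequality: contracting two tensors along shared indices gives a tensor whose Euclidean norm is at most the product of their norms.

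The map $T_v^\dagger T_v(O)=\Lambda_v\big(\tau_v^{1/2}\Lambda_v^\dagger(O)\tau_v^{1/2}\big)$ is completely positive. Its Choi matrix $J=\sum_{a,b}\ket a\bra b\otimes T_v^\dagger T_v(\ket a\bra b)$ is therefore positive, and $\tr J=\tr\Lambda_v(\tau_v)=1$. Hence
\[
\|T_v\|_4^4=\|T_v^\dagger T_v\|_2^2=\tr J^2\leq1.
\]
For disjoint sets of nodes $A$ and $B$, the matrix $X_{A\cup B}X_{A\cup B}^\dagger$ is a contraction of the two tensors $X_AX_A^\dagger$ and $X_BX_B^\dagger$. As $\|X\|_4^2=\|XX^\dagger\|_2$, we get
\begin{equation}\label{merge}
\|X_{A\cup B}\|_4\leq\|X_A\|_4\|X_B\|_4 .
\end{equation}
The same argument applies when $X_A$ and $X_B$ are restricted to subspaces of their domains. Induction now gives our basic constraint.

\concl{1-1} In any network of two-partite sources, $\|T_S\|_4\leq1$ for every set of nodes $S$.
\medskip

Next we cut the network in two. Let $\Pi$ and $\Pi'$ be projectors whose ranges contain the supports of $\phi_S$ and $\phi_{\bar S}$. Write $X_S^\Pi$ for the restriction of $X_S$ to $\Pi L_S\Pi$. With the Schmidt decomposition $\ket\phi=\sum_i\sqrt{p_i}\ket i_S\ket i_{\bar S}$, we have
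\begin{equation}\label{cut}
|X_V(\phi)|\leq\sum_{i,j}\sqrt{p_ip_j}\,\big\|X_S(\ket i\bra j)\big\|\,\big\|X_{\bar S}(\ket i\bra j)\big\|
\leq\lambda_S\|X_S^\Pi\|_2\|X_{\bar S}^{\Pi'}\|_2 .
\end{equation}
This step is akin to the realignment criterion \cite{realign}.

The norms on the right are small if two parts of one side hold the same classical information. To express this, define a \emph{splitting} of $(S,\Pi)$. It consists of a partition $S=A\cup B$, a projective measurement $\{P_a\}$ on $A$, and mutually orthogonal projectors $\{Q_a\}$ on $B$, such that
\[
P_a\Pi=\Pi P_a=Q_a\Pi\quad\text{for all }a.
\]
Its \emph{width} is $w=\max_a\tr(P_a\Pi)$. We allow the trivial splitting, which has one outcome, empty $B$, and width $\tr\Pi$.

The space $\Pi L_S\Pi$ is the orthogonal sum of the blocks $P_a\Pi L_S\Pi P_b$. Each block has dimension at most $w^2$ and lies in $(P_aL_AP_b)\otimes(Q_aL_BQ_b)$. Let $\alpha_{ab}$ and $\beta_{ab}$ be the 4-norms of $T_A$ and $T_B$ restricted to these two factors. The numbers $\alpha_{ab}^4$ are the squared 2-norms of the diagonal blocks of $T_A^\dagger T_A$. Thus $\sum_{a,b}\alpha_{ab}^4\leq\|T_A\|_4^4\leq1$, and likewise $\sum_{a,b}\beta_{ab}^4\leq1$. A map of rank at most $w^2$ obeys $\|X\|_2^2\leq w\|X\|_4^2$. Applying this and Eq.~(\ref{merge}) to each block gives
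\[
\|T_S^\Pi\|_2^2\leq w\sum_{a,b}\alpha_{ab}^2\beta_{ab}^2\leq w .
\]
We insert this into Eq.~(\ref{cut}).

\concl{1-2} If $(S,\Pi)$ and $(\bar S,\Pi')$ have splittings of widths $w$ and $w'$, then $\F(\phi)\leq\lambda_S\sqrt{ww'}$.
\medskip

Now return to the square. For any complex matrix $m$ with $\|m\|_2=1$, consider
\begin{equation}\label{family}
\ket{\phi_m}=\sum_{a,b}m_{ab}\ket a_A\ket a_B\ket b_C\ket b_D .
\end{equation}
On each side of $AB|CD$ the projector $\sum_a\ket{aa}\bra{aa}$ has a splitting of width 1. So $\F(\phi_m)\leq\lambda_{AB}=\|m\|_\infty^2$. Equality is reached when the sources $AB$ and $CD$ emit the leading Schmidt vectors.

\concl{1-3} $\F_\square(\phi_m)=\F(\phi_m)=\|m\|_\infty^2$. In particular, the four-qubit linear cluster state, which is locally equivalent to $\phi_m$ with $m_{ab}=(-1)^{ab}/2$, has optimal fidelity exactly $1/2$.
\medskip

The choice $m\propto I$ recovers the GHZ value of Ref.~\cite{Neumann}.

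Targets without a useful splitting need a second tool. Regard $X_v$ as a tensor with one index for its domain and one for each edge. Let $\|X_v\|_{(e)}$ be the 4-norm of the matrix whose row index is the edge $e$ and whose column index collects all the others. Contracting an edge $e=uv$ is a matrix product, so H\"older's inequality gives
\begin{equation}\label{holder}
\|X_{\{u,v\}}\|_2\leq\|X_u\|_{(e)}\|X_v\|_{(e)} .
\end{equation}
The edge norms of a node can be controlled jointly after passing to $k$ copies of the network. Below, $\lesssim$ means inequality up to a factor polynomial in $k$. The polynomial may depend on the fixed single-copy dimensions. It disappears when we take $k$th roots and let $k\to\infty$.

\concl{1-4} Let a state (\ref{model}) have fidelity $F>0$ with $\phi$. For every $k$ there are linear maps $X_v:L_v^{\otimes k}\to\bigotimes_{e\ni v}K_e^{\otimes k}$ and numbers $1\leq r_v\leq d_v^{2k}$ such that
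\begin{equation}\label{flat}
F^k\lesssim|X_V(\phi^{\otimes k})|,\qquad
\|X_v\|_\infty\leq r_v^{-1/4},\qquad
\prod_{e\ni v}\|X_v\|_{(e)}\lesssim r_v^{(\deg v-1)/4}.
\end{equation}

The proof is in Appendix A. On the square, Eq.~(\ref{cut}) gives
\[
F^k\lesssim\lambda_{AB}^k\|X_{AB}\|_2\|X_{CD}\|_2,\qquad F^k\lesssim\lambda_{AD}^k\|X_{AD}\|_2\|X_{BC}\|_2 .
\]
Multiply these and apply Eq.~(\ref{holder}). Every edge norm of every node occurs once, so
\[
F^{2k}\lesssim(\lambda_{AB}\lambda_{AD})^k\prod_vr_v^{1/4}\leq(\lambda_{AB}\lambda_{AD})^k\prod_vd_v^{k/2}.
\]

\concl{1-5} Every four-partite pure state satisfies
\[
\F_\square(\phi)\leq(\lambda_{AB}\lambda_{AD})^{1/2}(d_Ad_Bd_Cd_D)^{1/4}.
\]

\section{Four nodes on a tetrahedron}

We begin with six two-partite sources, one on each edge. The three cuts $AB|CD$, $AC|BD$ and $AD|BC$ together contain every edge exactly once as a side. Each node has degree three. Multiplying Eq.~(\ref{cut}) over the three cuts and using Eqs.~(\ref{holder}) and (\ref{flat}), we find
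\[
F^{3k}\lesssim(\lambda_{AB}\lambda_{AC}\lambda_{AD})^k\prod_vr_v^{1/2}\leq(\lambda_{AB}\lambda_{AC}\lambda_{AD})^k\prod_vd_v^{k}.
\]

\concl{2-1} Every four-partite pure state satisfies
\[
\F(\phi)\leq(\lambda_{AB}\lambda_{AC}\lambda_{AD}\,d_Ad_Bd_Cd_D)^{1/3}.
\]

In Conclusions 1-5 and 2-1, both sides equal 1 when $\phi$ consists of maximally entangled pairs of any dimensions on the edges. So the bounds cannot be lowered by a constant factor.

Next we place a three-partite source on each face. This is the case $n=4$ of the network with $n\geq3$ nodes and one source for each set of $n-1$ nodes, and we treat all $n$ together. The target is $\ket{\mathrm{GHZ}}=d^{-1/2}\sum_a\ket a^{\otimes n}$. For $d=q^{n-1}$, Oleynik, Tariq and Chatzinotas \cite{Oleynik} reached fidelity $1/q$. They proved optimality for local unitaries acting on GHZ sources, and left general channels and sources open.

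Measure a state (\ref{model}) of this network in the computational basis. The outcome distribution $p$ and its marginals $p_v$ obey the Finner inequality
\begin{equation}\label{finner}
p(a,\dots,a)\leq\prod_vp_v(a)^{1/(n-1)} .
\end{equation}
Such inequalities were proved for two-partite quantum sources in Ref.~\cite{Renou}, and a version for general sources is given in Ref.~\cite{LuoFinner}. Appendix B contains a short independent proof. We use Eq.~(\ref{finner}) in the way Ref.~\cite{Neumann} uses the two-partite version. Put $\bar p=\frac1n\sum_vp_v$ and $t=n/(2n-2)\leq1$. Positivity of $\rho$, the inequality of arithmetic and geometric means, and concavity give
\[
F\leq\frac1d\Big(\sum_a\sqrt{p(a,\dots,a)}\Big)^2\leq\frac1d\Big(\sum_a\bar p(a)^t\Big)^2\leq d^{1-2t}=d^{-1/(n-1)} .
\]

In the protocol of Ref.~\cite{Oleynik}, the sources are $q$-level GHZ states with labels $x_1,\dots,x_n$. Each node infers its missing label from $\sum_ix_i=0 \pmod q$ and outputs its version of $(x_1,\dots,x_{n-1})$, which is a unitary operation. The outputs agree for $q^{n-1}$ of the $q^n$ terms, so $F=1/q$. The two values match, which answers their question.

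\concl{2-2} With arbitrary $(n-1)$-partite sources, local channels and shared randomness, the fidelity with the $d$-level GHZ state is at most $d^{-1/(n-1)}$. This is attained when $d$ is an $(n-1)$th power. For the tetrahedron the bound is $d^{-1/3}$.

\section{Any number of nodes}

From now on all sources are two-partite. As in Ref.~\cite{Neumann}, we may merge groups of nodes, apply unitaries within the groups, and discard factors of the target. None of these steps decreases $\F$.

Let $\phi$ be the graph state of a connected graph on $n\geq3$ vertices, with prime local dimension $d$. This graph is unrelated to the network. Let $G(S)$ be the group of stabilizer elements supported in $S$, and write $|G(S)|=d^{h(S)}$. We recall some standard facts \cite{Hein,Bravyi}. The reduced state is $\phi_S=d^{-|S|}\sum_{g\in G(S)}g=\Pi_S/R_S$, where $\Pi_S$ is a projector of rank $R_S=d^{|S|-h(S)}$. Since $R_S=R_{\bar S}$,
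\begin{equation}\label{dual}
h(S)-h(\bar S)=|S|-|\bar S| .
\end{equation}
Connectedness means that $R_S>1$ for every nonempty proper subset $S$. In particular $h(\{v\})=0$. For $v\in S$, call $h(S)-h(S\setminus v)\in\{0,1,2\}$ the \emph{drop} of $v$. It is the number of independent Pauli operators, up to phases, that $G(S)$ induces on $v$.

All splittings below refer to $\Pi_S$. We say that $S$ has \emph{gain} $\gamma$ if it has a splitting of width $R_S/\gamma$. Every set has gain 1. By Conclusion 1-2, gains $\gamma$ and $\gamma'$ on the two sides of a cut imply
\begin{equation}\label{gain}
\F(\phi)\leq(\gamma\gamma')^{-1/2}.
\end{equation}

Gains come from the following criterion, which is related to GHZ extraction \cite{Bravyi}. Let $S=A\cup B$ be a partition with $h(A)=0$. Let $H$ be a subgroup of $G(S)$ that meets $G(B)$ trivially. Suppose that for every $g=g_A\otimes g_B\in H$ the factor $g_A$ commutes with $G(S)$. Then $S$ has gain $|H|$.

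Indeed, the operators $g_A$ commute with each other and are distinct up to phases. They therefore have $|H|$ joint eigenprojectors $P_a$ of equal rank, and these commute with $\Pi_S$. Let $Q_a$ be the joint eigenprojector of the $g_B$ with the reciprocal eigenvalues. From $g\Pi_S=\Pi_S$ we get $P_a\Pi_S=Q_a\Pi_S$. Since $\phi_A$ is maximally mixed, $\tr(P_a\Pi_S)=R_S\tr(P_a\phi_A)=R_S/|H|$.

We need two instances of the criterion, for a proper subset $S$.

(i) \emph{If some $v\in S$ has drop 1, then $S$ has gain $d$.} Take $A=\{v\}$ and let $H$ be generated by an element of $G(S)$ acting nontrivially on $v$.

(ii) \emph{If $d=2$, $h(S)=2$, and no node has drop 1, then $S$ has gain 4.} Let $U$ be the set of nodes with drop 2. The three nontrivial elements of $G(S)$ all have support $U$, and they anticommute pairwise on each qubit of $U$. As they commute globally, $|U|$ is even. If $|U|=2$ then $R_U=1$, which is excluded, so $|U|\geq4$. Take $H=G(S)$ and let $A$ consist of two qubits of $U$. Then the $g_A$ commute with $G(S)$, and $G(A)$ and $G(B)$ are trivial.

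Now let $d=2$ and $n\geq4$. We show $\F(\phi)\leq1/2$ in three cases that cover all possibilities.

\emph{Case 1: some cut has $h(S)\geq1$ and $h(\bar S)\geq1$.} Among such cuts choose one minimizing $h(S)+h(\bar S)$. We claim that $S$ has gain at least 2. If some node of $S$ has drop 1, this is (i). Otherwise some $v\in S$ has drop 2, so $h(S)\geq2$. Moving $v$ to the other side lowers $h(S)$ by 2 and, by Eq.~(\ref{dual}), leaves $h(\bar S)$ unchanged. Minimality then forces $h(S)=2$, and (ii) applies. The same reasoning holds for $\bar S$. Equation (\ref{gain}) gives $\F(\phi)\leq1/2$.

If Case 1 does not occur, Eq.~(\ref{dual}) shows that $h(S)=\max(0,2|S|-n)$ for all $S$. That is, $\phi$ is absolutely maximally entangled. We assume this in the other two cases.

\emph{Case 2: $n\neq5$.} For even $n$ take $|S|=n/2+1$. Then $h(S)=2$ and every drop is 2, so $S$ has gain 4 by (ii).

For odd $n\geq7$ take $|S|=(n+3)/2\geq5$. Then $h(S)=3$ and every drop is 2. Commutation on the qubit $v$ defines a nonzero alternating bilinear form $\omega_v$ on $G(S)\cong\mathbb F_2^3$, and $\sum_{v\in S}\omega_v=0$. The alternating forms make up a space of dimension 3. Hence any four qubits of $S$ contain a nonempty set $A$ with $\sum_{v\in A}\omega_v=0$. The sum over the nonempty set $B=S\setminus A$ also vanishes. No single $\omega_v$ vanishes, so $|A|,|B|\geq2$. Both sets then have at most $(n-1)/2$ elements, and $h(A)=h(B)=0$. The criterion with $H=G(S)$ gives gain 8. For either parity, Eq.~(\ref{gain}) with $\gamma'=1$ gives $\F(\phi)\leq1/2$.

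\emph{Case 3: $n=5$.} Here we use Conclusion 1-4. Label the nodes $A,B,C,D,E$ in any order. The groups $G(ABE)$ and $G(CDE)$ each have one nontrivial element, $g$ and $g'$, supported on the whole triple. These commute, so up to sign they act on $E$ as the same Pauli operator. In its eigenbasis write $\ket\phi=\sum_{l}\ket l_E\ket{\chi_l}$. The vectors $\ket{\chi_0}$ and $\ket{\chi_1}$ lie in opposite eigenspaces of $g_{AB}$, and in opposite eigenspaces of $g'_{CD}$. Since $\phi_{AB}=I/4$, their Schmidt decompositions give
\[
\ket\phi=\frac12\sum_{l,i=0}^1\ket l_E\ket{l,i}_{AB}\ket{l,i}_{CD},
\]
with suitable orthonormal bases of $AB$ and $CD$. The state $\ket\phi^{\otimes k}$ has the same form, with prefactor $2^{-k}$ and $l,i\in\{0,1\}^k$. For the maps of Conclusion 1-4 on the complete graph, it follows that
\begin{equation}\label{five}
\begin{aligned}
|X_V(\phi^{\otimes k})|
&\leq4^{-k}\sum_{l,i,l',i'}\big\|X_E(\ket l\bra{l'})\big\|\,\big\|X_{AB}(\ket{l,i}\bra{l',i'})\big\|\,\big\|X_{CD}(\ket{l,i}\bra{l',i'})\big\|\\
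&\leq4^{-k}\|X_E\|_\infty\|X_{AB}\|_2\|X_{CD}\|_2 .
\end{aligned}
\end{equation}
The maps $X_v$ do not depend on the labeling. Number the nodes modulo 5, and use the five labelings $E=j$, $AB=\{j-1,j+1\}$, $CD=\{j-2,j+2\}$. Each node occurs once as $E$, and each of the ten edges occurs once as $AB$ or $CD$. Multiplying the five inequalities (\ref{five}) and using Eqs.~(\ref{holder}) and (\ref{flat}), with $r_v\leq4^k$, we obtain
\[
F^{5k}\lesssim4^{-5k}\prod_v\Big(\|X_v\|_\infty\prod_{e\ni v}\|X_v\|_{(e)}\Big)\lesssim4^{-5k}\prod_vr_v^{1/2}\leq2^{-5k}.
\]
Thus $F\leq1/2$ in this case too.

Finally, the $n$-qubit GHZ state is locally equivalent to the star graph state, and a product state has fidelity $1/2$ with it. This completes the proof of the main result.

\concl{3-1} Every connected graph state $\phi$ of $n\geq4$ qubits satisfies $\F(\phi)\leq1/2$. For every such $n$, the constant cannot be lowered.
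\medskip

The operator $I/2-\phi$ is the standard witness of genuine multipartite entanglement for graph states \cite{Toth}. For $n\geq4$, a negative value of this same witness therefore also excludes every network of two-partite sources. This is not automatic, since such networks can produce genuinely entangled states, and it is false for $n=3$ \cite{Navascues,Neumann,Zhou}. For $n=4$, every connected graph state is a GHZ or linear cluster state up to local unitaries and relabeling \cite{Hein}. By Conclusion 1-3, all of them have $\F=1/2$ exactly.

Now let $d$ be any prime and $n\geq3$. Choose an inclusion-minimal set $U$ with $h(U)\geq1$, and put $u=|U|$. It is a proper subset, because $h(V\setminus v)=n-2\geq1$. By minimality every node of $U$ has drop $h(U)$, so $h(U)\leq2$.

If $h(U)=1$, then (i) and Eq.~(\ref{gain}) give $\F(\phi)\leq d^{-1/2}$. If $h(U)=2$, then $u\geq3$ because $R_U>1$. Let $A$ and $B$ be two single nodes of $U$. Merge the rest of $U$ into $C$ and merge $\bar U$ into $D$. All proper subsets of $U$ are maximally mixed, so
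\[
d_A=d_B=d,\qquad d_C=d_D=d^{u-2},\qquad\lambda_{AB}=d^{-2},\qquad\lambda_{AC}=\lambda_{BC}=d^{1-u}.
\]
Since $\lambda_{AD}=\lambda_{BC}$, Conclusion 2-1 gives $\F(\phi)\leq d^{-2/3}$.

\concl{3-2} Every connected graph state of prime dimension $d$ on $n\geq3$ nodes satisfies $\F(\phi)\leq d^{-1/2}$.
\medskip

The three-partite GHZ state can be prepared with fidelity $\lfloor\sqrt d\rfloor/d$ \cite{Zhou}. As a bound for all connected graph states, Conclusion 3-2 is therefore optimal up to a factor that tends to 1 as $d\to\infty$.

The four-node results also give exponentially small bounds. Consider the qubit cluster state on a grid with $\ell_1$ rows and $\ell_2\geq4$ columns. Assign complete blocks of four columns to four groups in the pattern $ABCD\,DCBA\,ABCD\cdots$. Leftover columns join the group of the last assigned column. Undoing the controlled-$Z$ gates inside each group leaves isolated qubits and $c=\ell_1\lfloor\ell_2/4\rfloor$ linear cluster states along $A,B,C,D$. Their product is locally equivalent to a state (\ref{family}) with $\|m\|_\infty^2=2^{-c}$, so Conclusion 1-3 applies.

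For a Haar random state of $n$ qubits, with $n$ divisible by 4, form four equal groups. With probability tending to 1, each of the three balanced cuts has $\lambda\leq5\cdot2^{-n/2}$, because $2^{n/2}\lambda$ converges to 4 \cite{Nechita}. Also $d_Ad_Bd_Cd_D\leq2^n$. We insert these values into Conclusion 2-1.

\concl{3-3} The $\ell_1\times\ell_2$ cluster state satisfies $\F\leq2^{-\ell_1\lfloor\ell_2/4\rfloor}$. A Haar random state of $n$ qubits, with $n$ divisible by 4, satisfies $\F\leq5\cdot2^{-n/6}$ with probability tending to 1 as $n\to\infty$.
\medskip

For large cluster states of $n$ qubits, this raises the exponent from $n/6$, obtained in Ref.~\cite{Neumann}, to $n/4$.

\section{Summary}

We have shown that $1/2$ is the optimal common fidelity threshold for connected graph states of four or more qubits in networks of two-partite sources. In prime dimension $d$, the threshold for three or more nodes is $(1-o(1))d^{-1/2}$. For the square and the tetrahedron with two-partite sources, we found the exact fidelity of the states (\ref{family}) and bounds valid for all pure states. With three-partite sources on the tetrahedron, the GHZ fidelity is at most $d^{-1/3}$, with equality when $d$ is a cube. All results allow arbitrary source dimensions, local channels and shared randomness.

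Our method does not improve the interval $(0.548,0.618)$ known for the three-qubit GHZ state in the triangle \cite{Neumann}. We also do not know whether the exponents in Conclusion 3-3 are optimal.

\appendix

\section{The proof of conclusion 1-4}

We decompose tensor powers under the symmetric group. This idea is taken from the representation-theoretic proof of entropy subadditivity \cite{CM} and from work on asymptotic tensor parameters \cite{CVZ}. For a fixed finite-dimensional space $K$, Schur--Weyl duality gives an orthogonal decomposition $K^{\otimes k}=\bigoplus_\mu W_\mu\otimes[\mu]$. Here the $[\mu]$ are distinct irreducible representations of the symmetric group $S_k$. The number of summands and the dimensions of the $W_\mu$ are bounded by polynomials in $k$ \cite{CM}. Let $P_\mu$ project onto the summand $\mu$.

Fix a node $v$ with edges $1,\dots,s$. Restrict $T_v$ to the operators on the support of $\phi_v$, a space of dimension $d_v^2$. This does not change $T_V(\phi)$, and it keeps $\|T_v\|_4\leq1$. At the end we extend all maps by zero. The map $T_v^{\otimes k}$ is a sum of polynomially many pieces
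\[
X=(P_{\mu_1}\otimes\cdots\otimes P_{\mu_s})\,T_v^{\otimes k}\,P_{\mu_0},
\]
where $P_{\mu_0}$ acts on the domain and $P_{\mu_e}$ acts on $K_e^{\otimes k}$. Each piece has $\|X\|_4\leq\|T_v\|_4^k\leq1$.

The number $F^k=T_V^{\otimes k}(\phi^{\otimes k})$ is linear in the map at each node. Expanding at all nodes writes it as a sum of polynomially many terms. The term of largest modulus selects nonzero pieces $X_v$ with $F^k\lesssim|X_V(\phi^{\otimes k})|$.

It remains to estimate a nonzero piece $X$. Put $r=\dim[\mu_0]\leq d_v^{2k}$ and $D_e=\dim[\mu_e]$. The map $X$ intertwines the actions of $S_k$. By Schur's lemma $[\mu_0]$ occurs in $[\mu_1]\otimes\cdots\otimes[\mu_s]$, so
\begin{equation}\label{subadd}
r\leq D_1\cdots D_s .
\end{equation}
The operator $X^\dagger X$ commutes with $S_k$ and is supported on the summand $\mu_0$. It therefore has the form $M\otimes I_r$ on $W_{\mu_0}\otimes[\mu_0]$. Hence each nonzero singular value of $X$ has multiplicity at least $r$, and $\mathrm{rk}(X)\lesssim r$. Together with $\|X\|_4\leq1$ this gives
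\[
\|X\|_\infty\leq r^{-1/4},\qquad\|X\|_2^4\leq\mathrm{rk}(X)\|X\|_4^4\lesssim r .
\]
Let $M_e$ be the partial trace of $XX^\dagger$ over all edges except $e$. It commutes with $S_k$ and is supported on the summand $\mu_e$. Each of its nonzero eigenvalues thus has multiplicity at least $D_e$, and
\[
\|X\|_{(e)}^4=\tr M_e^2\leq\frac{(\tr M_e)^2}{D_e}=\frac{\|X\|_2^4}{D_e}\lesssim\frac r{D_e}.
\]
Multiplying over the edges and using Eq.~(\ref{subadd}) yields $\prod_e\|X\|_{(e)}^4\lesssim r^{s-1}$. This proves Eq.~(\ref{flat}) with $r_v=r$.

\section{The proof of the Finner inequality}

For positive definite matrices and $0\leq t\leq1$, let $M\#_tN=M^{1/2}(M^{-1/2}NM^{-1/2})^tM^{1/2}$. This mean is monotone in both arguments and equals $M^{1-t}N^t$ when $M$ and $N$ commute. Every unital positive map $\Phi$ satisfies $\Phi(M\#_tN)\leq\Phi(M)\#_t\Phi(N)$ \cite{Ando}.

Suppose that the positive definite matrices $M_1,\dots,M_j$ commute, and that their images under $\Phi$ also commute. Since $(M_1\cdots M_j)^{1/j}=(M_1\cdots M_{j-1})^{1/(j-1)}\#_{1/j}M_j$, induction on $j$ gives
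\begin{equation}\label{ando}
\Phi\Big(\prod_iM_i^{1/j}\Big)\leq\prod_i\Phi(M_i)^{1/j}.
\end{equation}

Let $M_v>0$ act on the particles received by $v$, and take $\Phi(O)=\tr_e[(\rho_e\otimes I)O]$ for one source $e$. The operators $M_v$ of the $n-1$ nodes served by $e$ act on different tensor factors. So do their images, since $\Phi(M_v)$ acts on the remaining particles of $v$. Thus Eq.~(\ref{ando}) applies with $j=n-1$. The operator of the last node is a positive tensor factor that $\Phi$ leaves unchanged. Hence
\[
\Phi\Big(\bigotimes_vM_v^{1/(n-1)}\Big)\leq\bigotimes_v\Phi(M_v)^{1/(n-1)} .
\]
The right side has the original form, with one source removed. Removing the sources one after another gives
\[
\Big\langle\bigotimes_vM_v^{1/(n-1)}\Big\rangle\leq\prod_v\langle M_v\rangle^{1/(n-1)},
\]
where expectations are taken in $\bigotimes_e\rho_e$. By continuity this holds for all $M_v\geq0$. Choose $M_v=\Lambda_v^\dagger(\ket a\bra a)$. Then $0\leq M_v\leq I$, so $M_v\leq M_v^{1/(n-1)}$, and Eq.~(\ref{finner}) follows.

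\end{document}
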